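\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]

\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\cg}{\mathop{\rm CG}\nolimits}

\begin{document}

\title{Convexity in the strong thirteen spheres problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong thirteen spheres problem asks how large 13 equal nonoverlapping
spheres can be if all of them touch the unit sphere. Musin and Tarasov solved
it in two steps: a computer enumeration leaves four contact graphs, and a
numerical case analysis of these graphs finds the best arrangement.

We replace the second step by a short convexity argument which treats all
cases together and involves no numerical work. We also prove the sharp bound,
without a computer, for all arrangements having the same pattern of eight
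rhombi as the best one. This is only a partial simplification: for the full
theorem the enumeration is still needed, and it is quoted, not reproved.
\end{abstract}

\section{Introduction}

\subsection{The thirteen spheres problem}

Can thirteen nonoverlapping unit balls touch one more unit ball? The question
goes back to Newton and Gregory. Sch\"utte and van der Waerden \cite{SW53}
showed that they cannot, and there are now several short proofs, from the
sketch of Leech \cite{Lee} to the note of Glazyrin \cite{Gl}. The {\it strong}
thirteen spheres problem asks how much the outer balls must shrink in order to
fit.

\subsection{The Tammes problem}

For a finite set $X\subset\mathbb S^2$ let $\psi(X)$ be the least angular
distance between two of its points. The Tammes problem is to find
$$d_N:=\max\{\psi(X):\ X\subset\mathbb S^2,\ |X|=N\}$$
and the sets attaining it. The cases $N\le12$ are due to Fejes T\'oth (see
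\cite{FeT}), Sch\"utte and van der Waerden \cite{SW51}, and Danzer \cite{Dan},
and the case $N=24$ to Robinson \cite{Rob}. Passing from balls to their points
of contact turns the strong thirteen spheres problem into the case $N=13$.

\subsection{The Tammes problem for $N=13$}

The classical arrangement $P_{13}$ \cite[Ch.~VI, Sec.~4]{FeT} consists of the
north pole $O$ and three horizontal squares $(A_i)$, $(B_i)$, $(C_i)$, whose
vertices lie at distances about $57.14^\circ$, $95.17^\circ$, $137.45^\circ$
from $O$. The middle square is turned by $45^\circ$ against the other two. Put
$\delta_{13}:=\psi(P_{13})\approx57.1367^\circ$.

Upper bounds for $d_{13}$ were found by B\"or\"oczky and Szab\'o \cite{BS} and
by Bachoc and Vallentin \cite{BV}. Then Musin and Tarasov \cite{MT} proved that
$d_{13}=\delta_{13}$; we know of no other proof. Their first step reduces a
list of about 95 million graphs to four by computer. Their second step
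\cite[Sec.~5]{MT} rejects three of the four, one at a time. It uses the
monotonicity of two implicitly defined functions, which is read from plots,
and two subcases for an isolated point.

\medskip

\noindent{\bf What is and is not proved here.} We do not obtain an independent
proof of the whole theorem. The first step, which is the harder one, is taken
from \cite{MT} as Lemma 1 below. Our contribution is a simpler proof of the
second step, in a more general form (Lemma 2), and a proof of the sharp bound
for a class of arrangements (Lemma 3). Neither depends on Lemma 1. Both come
from one observation: the angles opposite the edges of the lowest square are
strictly convex functions of the angles at the pole.

The idea of propagating angles from the pole through the rhombi is from
\cite[Sec.~5.0]{MT}. Improving a packing that has too few contacts is a
standard idea of rigidity theory, see Connelly \cite{Con}. The closest use of
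it is \cite[Sec.~4.2]{MT14}, where two graphs with 14 vertices are rejected by
a linear program for equilibrium stresses.

\section{Main theorem}

\begin{thm}[Musin and Tarasov]
Every set $X$ of 13 points in $\mathbb S^2$ satisfies $\psi(X)\le\delta_{13}$,
with equality only if $X$ is isometric to $P_{13}$.
\end{thm}

\subsection{Basic definitions}

From now on $X\subset\mathbb S^2$ has 13 points, and the index $i$ is taken
modulo 4.

\medskip

\noindent{\bf Contact graphs.} The graph $\cg(X)$ on $X$ joins, by shortest
arcs, the pairs at distance $\psi(X)$. We call $X$ {\it maximal} if
$\psi(X)=d_{13}$, and {\it locally maximal} if no sufficiently small
perturbation of $X$ increases $\psi$.

\medskip

\noindent{\bf Irreducible graphs.} A {\it shift} is a small move of a
non-isolated vertex that takes it farther than $\psi(X)$ from all other points.
{\it Danzer's flip} is the reflection of a vertex in the great circle through
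two of its neighbours, provided that the image is farther than $\psi(X)$ from
the remaining ten points. If neither move is available, $\cg(X)$ is
{\it irreducible}.

\medskip

\noindent{\bf The graph $\Gamma_{13}$.} The contact graph $\Gamma_{13}$ of
$P_{13}$ is the union of the eight 4-cycles
$$R_i:=OA_{i-1}B_iA_i,\qquad S_i:=A_iB_iC_iB_{i+1}$$
and the four edges $e_i:=C_{i-1}C_i$. Its other faces are the triangles
$T_i:=C_{i-1}B_iC_i$ and the quadrilateral $Q:=C_1C_2C_3C_4$.

\medskip

\noindent{\bf Nets.} A {\it net} is a spanning subgraph of $\Gamma_{13}$ which
contains all the $R_i$, and contains $S_i$ whenever $C_i$ is not isolated.

\medskip

\noindent{\bf Graphs $\Gamma_{13}^{(k)}$.} The four graphs of
\cite[Secs.~2.1 and 5]{MT} are $\Gamma_{13}^{(0)}=\Gamma_{13}$ and its
subgraphs $\Gamma_{13}^{(1)}$, $\Gamma_{13}^{(2)}$, $\Gamma_{13}^{(3)}$. These
lack, respectively, the edge $e_3$, the edges $e_1$ and $e_3$, and the four
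edges at $C_3$. All four graphs are nets.

\subsection{Main lemmas}

\begin{lemma}[computer-assisted; quoted from {\cite[Lemma 1]{MT}}]
If $X$ is maximal and $\cg(X)$ is irreducible, then $\cg(X)$ is isomorphic to
one of the four graphs $\Gamma_{13}^{(k)}$.
\end{lemma}

\begin{lemma}
If $X$ is locally maximal and $\cg(X)$ is isomorphic to a net, then $X$ is
isometric to $P_{13}$.
\end{lemma}

\begin{proof}[Proof of Theorem 1 from Lemmas 1 and 2]
Maximal sets exist by compactness. Let $X$ be one of them. If $\cg(X)$ is not
irreducible, some non-isolated vertex can be moved so that it becomes isolated.
For a shift this is the definition. After a flip the vertex has just two
neighbours, and a small move along the bisector of the larger angle between its
edges lengthens both, because $d_{13}<\pi/2$ (Proposition 3.1). The new set is
maximal and has fewer edges. Repeating this, we reach a maximal set with an
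irreducible graph, which is $P_{13}$ by Lemmas 1 and 2. As $\Gamma_{13}$ has no
isolated vertex, no move was made.
\end{proof}

The last lemma is not needed for this deduction. It is a case of Theorem 1 that
can be proved without the enumeration and without assuming any maximality.

\begin{lemma}
Suppose that $X$ can be labelled so that $\cg(X)$ contains the eight cycles
$R_i$, $S_i$, and possibly any other edges. Then $\psi(X)\le\delta_{13}$, with
equality only if $X$ is isometric to $P_{13}$.
\end{lemma}

\section{Properties of contact graphs}

\subsection{Combinatorial properties}

Write $d:=\psi(X)$. The following facts are standard.

\begin{prop}
We have $d<\pi/2$. Each 3-cycle or 4-cycle of $\cg(X)$ bounds a convex
equilateral triangle or rhombus, called its {\rm tile}. Tiles with at most two
common vertices have disjoint interiors.
\end{prop}

\begin{proof}
Thirteen caps of radius $\pi/4$ have total area greater than $4\pi$, so
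$d<\pi/2$. Two edges $pq$ and $rs$ cannot cross, since that would give
$\dist(p,r)+\dist(q,s)<2d$.

In a 4-cycle $pqrs$, the points $q,s$ are the two intersection points of the
circles of radius $d$ about $p$ and $r$. So the arcs $pr$ and $qs$ bisect each
other perpendicularly at a point $m$, and $pqrs$ is a convex rhombus. Apart from
$q$, the right triangle $pmq$ lies in the open cap of radius $d$ about $p$.
Hence the rhombus contains no points of $X$ except its vertices. The same holds
for an equilateral triangle, by considering the cap about one vertex.

Thus only a diagonal can enter a tile, and each tile is a face or a union of
two triangular faces. Overlapping tiles share a face, and so at least three
vertices.
\end{proof}

\subsection{Geometric properties}

If two arcs of length $d$ leave a point at an angle $2h\in(0,2\pi)$, then the
distance $\ell$ between their other ends satisfies
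\begin{equation}\label{chord}
\sin(\ell/2)=\sin d\,\sin h.
\end{equation}
So $\ell\ge d$ implies $h\ge\beta(d)$, where
$$\beta(d):=\arcsin\frac1{2\cos(d/2)}$$
is half the angle of a triangular tile. The function $\beta$ is strictly
increasing.

If a rhombus with side $d$ has adjacent angles $2u$ and $2w$, the right triangle
$pmq$ above gives $\cot u\cot w=\cos d$. That is,
\begin{equation}\label{rh}
2w=\pi-2f(u),\qquad f(u):=\arctan(\cos d\,\tan u),\quad 0<u<\pi/2.
\end{equation}
For $f(u)+f(v)<\pi/2$, which means $\tan u\tan v<\sec^2d$, define
\begin{equation}\label{phi}
\varphi(u,v):=f\bigl(f(u)+f(v)\bigr)
=\arctan\frac{\tan u+\tan v}{\sec^2d-\tan u\tan v}.
\end{equation}
This function is symmetric, increasing in $u$ and $v$, and decreasing in $d$.
For $x=(x_1,\dots,x_4)$ put
$$h_i(x,d):=\varphi(x_{i-1},x_i)+\varphi(x_i,x_{i+1})-x_i.$$

\begin{prop}
Let $\cg(X)$ contain $R_1,\dots,R_4$, and let $2x_i$ be the angle of $R_i$ at
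$O$. Then $\sum x_i=\pi$ and $x_i\ge\beta(d)$.

If $\cg(X)$ also contains $S_{i-1}$ and $S_i$, then the angle $C_{i-1}B_iC_i$
left uncovered by $S_{i-1},R_i,S_i$ equals $2h_i(x,d)$. Moreover,
$h_i(x,d)\ge\beta(d)$, with equality if $e_i$ is an edge.
\end{prop}

\begin{proof}
By Proposition 3.1 the tiles in question do not overlap. The four tiles $R_i$
surround $O$, so $\sum x_i=\pi$. The tiles $R_i,R_{i+1},S_i$ surround $A_i$, so
by \eqref{rh} the angle of $S_i$ at $A_i$ is $2f(x_i)+2f(x_{i+1})$. This angle
is less than $\pi$. By \eqref{rh} again, the angles of $S_i$ at $B_i$ and
$B_{i+1}$ are $\pi-2\varphi(x_i,x_{i+1})$. The same applies to $S_{i-1}$. Hence
the uncovered angle at $B_i$ is
$$2\pi-2x_i-\bigl(\pi-2\varphi(x_{i-1},x_i)\bigr)
-\bigl(\pi-2\varphi(x_i,x_{i+1})\bigr)=2h_i(x,d).$$
Both inequalities follow from \eqref{chord}. If $e_i$ is an edge, the uncovered
angle is an angle of the tile $T_i$.
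\end{proof}

\begin{prop}
For fixed $d\in(0,\pi/2)$, the domain of $h_i(\cdot,d)$ in the hyperplane
$\sum x_j=\pi$ is open and convex, and $h_i(\cdot,d)$ is strictly convex there.
\end{prop}

\begin{proof}
The derivative
$$f'(u)=\frac{\cos d}{1-\sin^2d\,\sin^2u}$$
is positive and strictly increasing on $(0,\pi/2)$. So $f$ is strictly
increasing and strictly convex. Therefore $\varphi(u,v)=f(f(u)+f(v))$ has an
open convex domain and is strictly convex in $(u,v)$. It remains to note that
two distinct points of the hyperplane differ in at least one of the coordinates
$x_{i-1},x_i,x_{i+1}$.
\end{proof}

\section{Proof of Lemma 2}

\begin{proof}
Label $X$ so that $\cg(X)$ is a net, and take $x$ from Proposition 3.2. Let $I$
be the set of those $i$ for which $e_i$ is an edge. For $i\in I$ the net
contains $S_{i-1}$ and $S_i$, so $h_i(x,d)=\beta(d)$.

\medskip

\noindent{\bf 4.0. Deformations of $X$.} For $(y,t)$ near $(x,d)$ with
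$\sum y_i=\pi$, construct a set $X(y,t)$ as follows. Keep $O$, the direction of
$OA_4$, and all isolated points. Place the $A_i$ at distance $t$ from $O$, in
their original cyclic order, with $\angle A_{i-1}OA_i=2y_i$. Let $B_i$ be the
reflection of $O$ in the great circle $A_{i-1}A_i$. Let each non-isolated $C_i$
be the reflection of $A_i$ in the great circle $B_iB_{i+1}$.

This set depends continuously on $(y,t)$, and $X(x,d)=X$. Hence the following
hold for all $(y,t)$ in a small neighbourhood of $(x,d)$:
\begin{enumerate}
\item[(i)] the edges of the net other than the $e_i$ have length $t$;
\item[(ii)] pairs not adjacent in the net are at distance greater than $t$;
\item[(iii)] for $i\in I$ we have $\angle C_{i-1}B_iC_i=2h_i(y,t)<\pi$.
\end{enumerate}
For (iii), observe that adjacent rhombi stay on opposite sides of their common
edge, so the angle computation of Proposition 3.2 remains valid.

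\medskip

\noindent{\bf 4.1. The case $|I|\le3$.} The differentials at $x$ of the
functions $h_i(\cdot,d)$, $i\in I$, are at most three linear forms on the
three-dimensional space $\sum v_j=0$. Some $v\ne0$ makes all of them
nonnegative: choose $v$ in the kernels of the first two, and choose its sign to
suit the third. By strict convexity, for small $\varepsilon>0$ the point
$y=x+\varepsilon v$ satisfies
$$h_i(y,d)>h_i(x,d)=\beta(d)\qquad(i\in I).$$
Then $h_i(y,t)>\beta(t)$ for $i\in I$ and all $t>d$ close enough to $d$. By
(iii) and \eqref{chord}, these $e_i$ are longer than $t$. With (i) and (ii) this
gives $\psi(X(y,t))=t>d$ for sets arbitrarily close to $X$, contrary to local
maximality.

\medskip

\noindent{\bf 4.2. The case $|I|=4$.} Now $\cg(X)=\Gamma_{13}$, and the tiles
$S_i,T_i,Q,T_{i+1}$ surround $C_i$. Opposite angles of the rhombus $Q$ are
equal, so the angle of $S_i$ at $C_i$ equals that of $S_{i+2}$ at $C_{i+2}$.
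Their other angles then agree too, so the numbers
$\varphi_i:=\varphi(x_i,x_{i+1})$ satisfy $\varphi_i=\varphi_{i+2}$. The
equations $h_i=\beta(d)$ become
$$x_i=\varphi_1+\varphi_2-\beta(d)\qquad(i=1,2,3,4).$$
Thus every $x_i$ is $\pi/4$, and by \eqref{phi}
\begin{equation}\label{delta}
2\arctan(2\cot^2d)-\frac\pi4=\beta(d).
\end{equation}
The left side decreases and the right side strictly increases on $(0,\pi/2)$,
so $d$ is determined. By the construction in 4.0, $x$ and $d$ determine $X$.
So up to isometry only one set has contact graph $\Gamma_{13}$, and it is
$P_{13}$.
\end{proof}

\noindent{\bf Remark.} In particular $\delta_{13}$ is the root of
\eqref{delta}. One finds $\sec^2\delta_{13}=3.3961\ldots$ and
$\beta_{13}:=\beta(\delta_{13})=34.702\ldots^\circ$.

\section{Proof of Lemma 3}

\begin{proof}
In this section angles are in degrees. Suppose that $d=\psi(X)\ge\delta_{13}$.
By Proposition 3.2, $x_i>34$ and $h_i(x,d)\ge\beta(d)$ for all $i$.

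\medskip

\noindent{\bf 5.1. Two polytopes.} Using the dihedral symmetry of the
labelling, assume that $x_1+x_3\le x_2+x_4$, $x_1\le x_3$, and $x_2\le x_4$.
Then
$$x=(45-r-p,\ 45+r-q,\ 45-r+p,\ 45+r+q),$$
where $p,q,r\ge0$, $p+r\le11$, and $q\le11+r$. These inequalities define a
truncated triangular prism $\Pi$ with the vertices $z_0,\dots,z_5$ in the table
below. At each vertex
$$\tan x_i\tan x_{i+1}\le\tan34\,\tan78<3.2<\sec^2\delta_{13},$$
so by Proposition 3.3 the functions $h_i(\cdot,\delta_{13})$ are defined and
convex on $\Pi$. Since $\varphi$ decreases in $d$,
\begin{equation}\label{chain}
\beta_{13}\le\beta(d)\le h_i(x,d)\le h_i(x,\delta_{13})\qquad(i=1,2,3,4).
\end{equation}

The plane $3p=3q+8r$ passes through $z_0$ and $z_2$, separates $z_1$ from
$z_3,z_4,z_5$, and meets the edge $z_1z_4$ at the point $z_6$. It cuts $\Pi$
into
$$\Pi_1={\rm conv}\{z_0,z_1,z_2,z_6\},\qquad
\Pi_2={\rm conv}\{z_0,z_2,z_3,z_4,z_5,z_6\}.$$

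\medskip

\noindent{\bf 5.2. Values at the vertices.} Evaluate $\varphi$ with side
$\delta_{13}$. We have $\sec^2\delta_{13}>3.396$, and the tangents of
$34,48,50,56$ are less than $0.6746$, $1.1107$, $1.1918$, $1.4826$,
respectively. So \eqref{phi} gives
$$
\begin{array}{ll}
\tan\varphi(34,34)<0.459<\tan25, & \tan\varphi(34,48)<0.675<\tan34.1,\\[2pt]
\tan\varphi(34,56)<0.901<\tan42.1,\quad & \tan\varphi(48,50)<1.112<\tan48.1.
\end{array}
$$
Together with $\varphi(34,45)<\varphi(34,48)$, this yields the last two columns
of the table. The first row is \eqref{delta}.
$$
\begin{array}{c|c|c|c|c}
 & (p,q,r) & x & h_1(x,\delta_{13}) & h_2(x,\delta_{13})\\ \hline
z_0 & (0,0,0)   & (45,45,45,45) & \beta_{13} & \beta_{13}\\
z_1 & (11,0,0)  & (34,45,56,45) & <34.2 & \\
z_2 & (11,11,0) & (34,34,56,56) & <33.1 & <33.1\\
z_3 & (0,11,0)  & (45,34,45,56) &       & <34.2\\
z_4 & (0,0,11)  & (34,56,34,56) &       & <28.2\\
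z_5 & (0,22,11) & (34,34,34,78) &       & <16\\
z_6 & (8,0,3)   & (34,48,50,48) & <34.2 & <34.2
\end{array}
$$
As $\beta_{13}>34.7$, convexity shows that $h_k(\cdot,\delta_{13})<\beta_{13}$
on $\Pi_k\setminus\{z_0\}$ for $k=1,2$. By \eqref{chain}, $x=z_0$. Then equality
holds throughout \eqref{chain}, so $d=\delta_{13}$. The reflections in 4.0
recover all of $X$ from $x$ and $d$, and therefore $X$ is isometric to $P_{13}$.
\end{proof}

\end{document}
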